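\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\D{d_q}
\def\G{G_q}
\def\F{\mathcal{F}_{\rm fin}(H)}
\def\Pq{\widehat{P}_q}
\def\PD{\mathcal{P}^D}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\lcr}{lcr}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\cnp}{cnp}
\DeclareMathOperator{\npssr}{npssr}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\np}{np}
\DeclareMathOperator{\npr}{npr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\ssr}{ssr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of Wick's formula of type D}
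\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wick formula of type D due to Bo\.zejko, Ejsmont and Hasebe, including its vector version. The proof treats even and odd signed permutations together, and the partitions of type D arise as the terms of an expansion that are not forced to vanish at the vacuum.
\end{abstract}

\section{Introduction}

The moments of the $q$-Brownian motion of Bo\.zejko and Speicher \cite{BS91} count pair partitions by their crossings. The underlying Fock space is built from symmetric groups, and the positivity theorem of \cite{BS94} allows other finite Coxeter groups to take their place. Bo\.zejko, Ejsmont and Hasebe carried this out for type B in \cite{BEH15} and for type D in \cite{BEH17}. The main theorem of the latter paper expresses the moments of the Gaussian operators $\G(x)=\D(x)+\D^*(x)$ of type D as
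\begin{equation}\label{intro}
\begin{split}
&\langle\Omega,\G(x_1)\cdots\G(x_n)\Omega\rangle_q\\
&\qquad=\sum_{(\pi,f)\in\PD_2(n)}q^{\Cr(\pi)+2\cnp(\pi,f)}
\prod_{\substack{\{i<j\}\in\pi\\ f(\{i,j\})=1}}\langle x_i,x_j\rangle
\prod_{\substack{\{i<j\}\in\pi\\ f(\{i,j\})=-1}}\langle x_i,\overline{x}_j\rangle .
\end{split}
\end{equation}
Here $\pi$ is a pair partition, $f$ colors its pairs by $\pm1$ subject to a parity rule, $\Cr$ counts crossings and $\cnp$ counts nestings whose inner pair is negative.

In \cite{BEH17}, formula \eqref{intro} is deduced from a stronger formula for vectors, whose proof has three stages. The annihilation operator is computed from Stumbo's minimal coset representatives \cite{S00}. A recursive construction of the partitions of type D is established. Finally the two are compared in an induction with ten cases. The cases arise because the annihilation operator may put a bar on the last tensor factor, and a later annihilation operator may remove that factor, so that blocks have to be recolored. We know of no other proof; the later works \cite{E18,BE23} concern type B.

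The aim of this paper is to prove both formulas from the definitions, without any of these three stages. Let $J$ be the operator that bars the last tensor factor and sends $\Omega$ to $0$. The idea is to leave $J$ unevaluated until the end. For a simple tensor $\xi$, the symmetrizer turns $\xi$ and $J\xi$ into sums over the signed permutations with an even and an odd number of minus signs, respectively. Removing the first letter gives one annihilation formula for both vectors, with no exception for the last factor or for the one-particle space. When this formula is iterated, no color is ever changed, and the parity rule turns out to be the equation $J\Omega=0$.

The operator $J$ is taken from \cite{BEH17}, and Remark \ref{credit} compares our annihilation formula with the one found there. Expanding a product from right to left and reading off crossings is the usual method in type A \cite{BS91,EP03}. The only result that we use without proof is the positivity theorem of \cite{BS94}, which is needed to define the Fock space.

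Section \ref{sec2} contains the definitions. The annihilation formula is proved in Section \ref{sec3}, and the Wick formulas in Section \ref{sec4}. Statements of \cite{BEH17} are numbered as in its arXiv version.

\section{Deformed Fock space of type D}\label{sec2}

\subsection{Full Fock space and signed words}

Fix a complex Hilbert space $H$, with inner product linear in the second variable, and a linear selfadjoint involution $x\mapsto\overline{x}$ of $H$. The algebraic direct sum $\F=\bigoplus_{m\ge0}H^{\otimes m}$, where $H^{\otimes0}=\mathbb{C}\Omega$, carries the usual inner product $\langle\cdot,\cdot\rangle_0$. For $y\in H$ the mutually adjoint operators $l^*(y)$ and $l(y)$ are given by
\[
l^*(y)\xi=y\otimes\xi,\qquad l(y)(x\otimes\xi)=\langle y,x\rangle\xi,\qquad l(y)\Omega=0,
\]
where $x\otimes\Omega$ means $x$.

Write $[m]=\{1,\dots,m\}$. A \emph{signed word} on a finite set $A$ of positive integers is a sequence $w=(w_1,\dots,w_m)$ of integers whose absolute values list each element of $A$ once. Let $s(w)\in\{\pm1\}$ be the product of the signs of its letters. Given vectors $x_k\in H$, $k\in A$, put
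\[
x_{-k}=\overline{x}_k,\qquad x_w=x_{w_1}\otimes\cdots\otimes x_{w_m},
\]
and let $x_A$ be the tensor product of the $x_k$, $k\in A$, in increasing order of $k$. The empty word has $s=1$, and the empty tensor product is $\Omega$.

\subsection{Coxeter groups and symmetrizer of type D}

A signed word $w$ on $[m]$ represents the signed permutation that acts on $H^{\otimes m}$ by $x_{[m]}\mapsto x_w$. The words with $s(w)=1$ form the Coxeter group $D(m)$, with identity $e=(1,\dots,m)$. The groups $D(0)$ and $D(1)$ are trivial. For $m\ge2$ the generators are $\pi_1,\dots,\pi_{m-1},\widehat\pi_{m-1}$. Left multiplication by $\pi_a$ exchanges $w_a$ and $w_{a+1}$, and left multiplication by $\widehat\pi_{m-1}$ replaces $(w_{m-1},w_m)$ by $(-w_m,-w_{m-1})$. Let $\ell$ be the length with respect to these generators.

Throughout, $q\in(-1,1)$ and $0^0=1$. The \emph{symmetrizer of type D} is the operator on $\F$ given by
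\[
\Pq\,x_{[m]}=\sum_{w\in D(m)}q^{\ell(w)}x_w,\qquad m\ge0 .
\]
By \cite[Section 2]{BS94}, the sum $\sum_\sigma q^{\ell(\sigma)}\sigma$ over a finite Coxeter group is positive and invertible in every unitary representation. Hence so is $\Pq$ on each $H^{\otimes m}$.

\begin{definition}[\cite{BEH17}]
The \emph{Fock space of type D} is $\F$ with the inner product $\langle\xi,\eta\rangle_q=\langle\xi,\Pq\eta\rangle_0$. Its \emph{creation operator} is $\D^*(y)=l^*(y)$. Its \emph{annihilation operator} $\D(y)$ is the adjoint of $\D^*(y)$ for $\langle\cdot,\cdot\rangle_q$, that is,
\begin{equation}\label{adjoint}
\D(y)=\Pq^{-1}\,l(y)\,\Pq .
\end{equation}
The \emph{Gaussian operator} is $\G(y)=\D(y)+\D^*(y)$.
\end{definition}

\section{Creation and annihilation operators}\label{sec3}

\subsection{Formula for the length}

For any signed word $w$ put
\begin{equation}\label{L}
L(w)=\sum_{a<b}c(w_a,w_b),\qquad
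c(u,v)=\begin{cases}
1,&|u|>|v|,\\
0,&|u|<|v|,\ u>0,\\
2,&|u|<|v|,\ u<0.
\end{cases}
\end{equation}
Up to conventions, the next lemma is the textbook formula for the length \cite[Proposition 8.2.1]{BB05}. We include the standard argument for completeness.

\begin{lemma}\label{length}
For $w\in D(m)$ we have $\ell(w)=L(w)$.
\end{lemma}

\begin{proof}
Since $c(u,v)$ ignores the sign of $v$, a generator affects only the term of the two letters that it moves, and it changes this term by $\pm1$. As $L\ge0$ and $L(e)=0$, it suffices to find for each $w\ne e$ a generator that lowers $L$. If all letters are positive, exchange two decreasing neighbors. If a negative letter immediately precedes a positive one, exchange them. Otherwise the negative letters form a final segment of even positive length, and $\widehat\pi_{m-1}$ lowers $L$.
\end{proof}

\subsection{Annihilation formula for both parities}

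Let $J_1$ be the identity operator of $\F$, and let $J_{-1}=J$, where
\[
J(y_1\otimes\cdots\otimes y_m)=y_1\otimes\cdots\otimes y_{m-1}\otimes\overline{y}_m\quad(m\ge1),\qquad J\Omega=0 .
\]
We work with the vectors $J_tx_A$, $t=\pm1$. A creation operator leaves the last factor of a nonempty tensor in last place, so
\begin{equation}\label{creation}
\D^*(y)J_tx_A=J_t(y\otimes x_A)\qquad\text{if }(t,A)\ne(-1,\emptyset).
\end{equation}
For $j\in A$, let $a_j$ and $b_j$ be the numbers of elements of $A$ that are smaller and larger than $j$, respectively.

\begin{proposition}\label{key}
For every finite set $A$ of positive integers, $t=\pm1$ and $y\in H$,
\begin{equation}\label{annihilation}
\D(y)J_tx_A=\sum_{j\in A}\Big(q^{a_j}\langle y,x_j\rangle\,J_t\,x_{A\setminus\{j\}}
+q^{a_j+2b_j}\langle y,\overline{x}_j\rangle\,J_{-t}\,x_{A\setminus\{j\}}\Big).
\end{equation}
\end{proposition}

\begin{proof}
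We claim that
\begin{equation}\label{cosets}
\Pq J_tx_A=\sum_{s(w)=t}q^{L(w)}x_w ,
\end{equation}
where $w$ runs over signed words on $A$. For $t=1$ this is Lemma \ref{length}, after numbering $A$ in increasing order. For $t=-1$ and $A=\emptyset$ both sides are $0$. For $t=-1$ and $A\ne\emptyset$, apply the case $t=1$ with $\overline{x}_{\max A}$ in place of $x_{\max A}$. This reverses the sign of the letter $\pm\max A$ in every word, which changes $s(w)$ but, by \eqref{L}, does not change $L(w)$.

Now apply $l(y)$ to \eqref{cosets}, and write each nonempty word as $w=(\pm j,w')$, with $w'$ a signed word on $A\setminus\{j\}$. We have
\[
L(j,w')=a_j+L(w'),\qquad L(-j,w')=a_j+2b_j+L(w'),
\]
and $l(y)x_w=\langle y,x_{\pm j}\rangle x_{w'}$. The condition $s(w)=t$ becomes $s(w')=\pm t$. Summing over $w'$ by \eqref{cosets}, we find that $l(y)\Pq J_tx_A$ equals $\Pq$ applied to the right side of \eqref{annihilation}. The result follows from \eqref{adjoint}.
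\end{proof}

\begin{remark}\label{credit}
\begin{enumerate}[\rm(1)]
\item The case $t=1$ is \cite[Theorem 3.4]{BEH17}. On $H^{\otimes m}$, $m\ge2$, the case $t=-1$ says that $J$ commutes with $\D(y)$. This could also be derived from the selfadjointness of $J$ \cite[Corollary 3.7]{BEH17}, but it is not stated or used in that paper. It is the fact that removes the case analysis.
\item Replacing $J_t$ by $1$ and $J_{-t}$ by a scalar $\alpha$ on the right side of \eqref{annihilation} gives the mirror image of the annihilation operator of type B \cite{BEH15}. This explains why the same powers of $q$ occur in the moments of types B and D.
\end{enumerate}
\end{remark}

\section{Moments of the Gaussian operators of type D}\label{sec4}

\subsection{Colored partitions and their statistics}

We consider partitions $\pi$ of $[n]$ into pairs and singletons, with colorings $f\colon\pi\to\{\pm1\}$. A block is \emph{negative} if its color is $-1$. For a pair $V=\{i<j\}$ of $\pi$ we use the following four counts of blocks of $\pi$.
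\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
 & i<k<j & k>j\\ \hline
\text{number of singletons }\{k\} & \cs(V) & \ssr(V)\\
\text{number of pairs }\{h<k\}\text{ with }h<i & \lcr(V) & \cover(V)
\end{array}
\end{equation}
In the language of \cite{BEH17}, they count the singletons covered by $V$, the singletons on its strict right, its left crossings and the pairs covering it. Put $\sr(V)=\cs(V)+\ssr(V)$. Let $\npr(V)$ be the number of negative pairs $\{h<k\}$ with $h>i$, and let $\np(\pi,f)$ be the total number of negative pairs. With $V$ running over pairs, set
\begin{align*}
\Cr(\pi)&=\sum_V\lcr(V), & \cnp(\pi,f)&=\sum_{f(V)=-1}\cover(V),\\
\cs(\pi)&=\sum_V\cs(V), & \npssr(\pi,f)&=\sum_{f(V)=-1}\ssr(V).
\end{align*}

\begin{definition}[{\cite[Definition 4.5]{BEH17}}]
The colored partition $(\pi,f)$ is \emph{of type D} if it obeys two rules.
\begin{enumerate}[(A)]
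\item Every pair $V$ with $\sr(V)=\lcr(V)=\cover(V)=0$ has color $(-1)^{\npr(V)}$.
\item The largest singleton, if there is one, has color $(-1)^{\np(\pi,f)}$. All other singletons have color $1$.
\end{enumerate}
\end{definition}

For $\epsilon\in\{1,*\}^n$, call $\pi$ \emph{$\epsilon$-compatible} if the left ends of its pairs are exactly the indices $i$ with $\epsilon(i)=1$. Let $\PD_{1,2;\epsilon}(n)$ be the set of $\epsilon$-compatible partitions of type D. Let $\PD_2(n)$ be the set of partitions of type D without singletons, and let $\PD_{2;\epsilon}(n)$ be the intersection of these two sets.

\subsection{Proof of Wick's formula}

For $x_1,\dots,x_n\in H$ put
\[
C(\pi,f)=\prod_{\substack{\{i<j\}\in\pi\\ f(\{i,j\})=1}}\langle x_i,x_j\rangle
\prod_{\substack{\{i<j\}\in\pi\\ f(\{i,j\})=-1}}\langle x_i,\overline{x}_j\rangle .
\]
Let $x_{\pi,f}$ be the tensor product of the $x_k$ over the singletons $\{k\}$ of $\pi$, in increasing order, with $x_k$ barred if $\{k\}$ is negative. We write $\D^1=\D$. The vector version \cite[Theorem 4.11]{BEH17} comes first.

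\begin{theorem}\label{vector}
For all $x_1,\dots,x_n\in H$ and $\epsilon\in\{1,*\}^n$,
\begin{equation*}
\begin{split}
&\D^{\epsilon(1)}(x_1)\cdots\D^{\epsilon(n)}(x_n)\Omega\\
&\qquad=\sum_{(\pi,f)\in\PD_{1,2;\epsilon}(n)}
q^{\Cr(\pi)+\cs(\pi)+2\cnp(\pi,f)+2\npssr(\pi,f)}\,C(\pi,f)\,x_{\pi,f}.
\end{split}
\end{equation*}
\end{theorem}

\begin{proof}
Starting from $\Omega=J_1x_\emptyset$, apply the operators in the order $i=n,\dots,1$, and keep each term as a scalar times $J_tx_A$. Discard a term as soon as it reaches $(t,A)=(-1,\emptyset)$, since it is then zero. By \eqref{creation}, the operator $\D^*(x_i)$ adds $i$ to $A$. By \eqref{annihilation}, the operator $\D(x_i)$ chooses an index $j\in A$ and a color $\pm1$, removes $j$ from $A$, and multiplies $t$ by the color. Record this choice as a colored pair $\{i<j\}$. Apart from discarding, a full sequence of choices is thus the same as an $\epsilon$-compatible partition $\pi$ with an arbitrary coloring $f$ of its pairs.

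Consider the moment just after a pair $V=\{i<j\}$ is formed. The pairs formed so far are those whose left end is at least $i$, so
\[
t=f(V)(-1)^{\npr(V)} .
\]
The set $A$ consists of the creation indices $k>i$ that have not been used. These are the $k>i$ that are singletons or right ends of pairs $\{h<k\}$ with $h<i$. In other words, \emph{$A$ is the set of indices $k$ counted in the table \eqref{table}.} We can now read off the theorem.

\emph{Surviving terms.} The set $A$ is empty exactly when $\sr(V)=\lcr(V)=\cover(V)=0$. Hence a term is never discarded if and only if $f$ obeys rule (A).

\emph{Coefficient.} The column sums of \eqref{table} are the numbers $a_j$ and $b_j$ in \eqref{annihilation}. So $V$ contributes its factor of $C(\pi,f)$, the power $q^{\lcr(V)+\cs(V)}$ and, if it is negative, the further power $q^{2\cover(V)+2\ssr(V)}$. The product over all $V$ is the stated coefficient.

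\emph{Vector.} At the end, $A$ is the set of singletons and $t=(-1)^{\np(\pi,f)}$; in a surviving term, $t=1$ if $A$ is empty. Thus $J_tx_A=x_{\pi,f}$, where $f$ is extended to the singletons in the unique way allowed by rule (B).
\end{proof}

\begin{example}
Take $\epsilon=(1,1,*,*)$. Formula \eqref{annihilation} gives
\[
\D(x_2)(x_3\otimes x_4)=\langle x_2,x_3\rangle x_4+q^2\langle x_2,\overline{x}_3\rangle Jx_4
+q\langle x_2,x_4\rangle x_3+q\langle x_2,\overline{x}_4\rangle Jx_3 .
\]
Applying $\D(x_1)$ produces eight terms, one for each coloring of the nested and the crossing pair partition. The four terms with exactly one negative pair are multiples of $J\Omega=0$. The other four correspond to the elements of $\PD_{2;\epsilon}(4)$.
\end{example}

The moment formulas \cite[Theorem 4.15]{BEH17}, including \eqref{intro}, follow at once.

\begin{theorem}
For all $x_1,\dots,x_n\in H$ and $\epsilon\in\{1,*\}^n$,
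\begin{align}
\langle\Omega,\D^{\epsilon(1)}(x_1)\cdots\D^{\epsilon(n)}(x_n)\Omega\rangle_q
&=\sum_{(\pi,f)\in\PD_{2;\epsilon}(n)}q^{\Cr(\pi)+2\cnp(\pi,f)}\,C(\pi,f),\label{wick1}\\
\langle\Omega,\G(x_1)\cdots\G(x_n)\Omega\rangle_q
&=\sum_{(\pi,f)\in\PD_{2}(n)}q^{\Cr(\pi)+2\cnp(\pi,f)}\,C(\pi,f).\label{wick2}
\end{align}
\end{theorem}

\begin{proof}
The inner product with $\Omega$ selects in Theorem \ref{vector} the partitions without singletons, for which $\cs=\npssr=0$. This proves \eqref{wick1}. Each pair partition is compatible with exactly one $\epsilon$, so summing over $\epsilon$ proves \eqref{wick2}.
\end{proof}

\end{document}
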